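# Decode, then check: a short proof of the Graves–Wong inner bound for the Byzantine two-way relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves and Wong gave an inner bound on the rates at which two nodes can exchange messages, with guaranteed integrity, through a Byzantine relay. We give a short proof that uses only the law of large numbers, the size of a Hamming ball, and the inequalities of Markov and Cauchy–Schwarz. Each node adds a little private noise to its codeword, decodes without looking at the noise, and then uses the noise to check the result. The proof works even if the relay is told both messages. It also covers channels on which a step of the original argument fails.

## 1. The theorem and earlier work

### Model

Let $W(u|x,y)$ be a memoryless multiple-access channel with finite alphabets $\mathcal X,\mathcal Y,\mathcal U$, where $|\mathcal U|\ge2$. Bold letters denote words of length $n$. Single-letter laws are extended to words by taking products, and $d$ is Hamming distance. Information is measured in bits, and we ignore the rounding of $2^{nR}$ to an integer.

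Nodes 1 and 2 hold independent uniform messages $M_j\in\{1,\dots,2^{nR_j}\}$. They transmit $\mathbf x$ and $\mathbf y$, possibly using independent private randomness, and share no secret. The relay knows the codes, receives the channel output $\mathbf u$, and broadcasts a word $\mathbf v$ of its choice. From $\mathbf v$, its own message and its own transmitted word, each node outputs either an estimate of the other message or an alarm "!".

A pair of positive rates is *achievable* if some sequence of codes has both of these properties:

* When $\mathbf v=\mathbf u$, both nodes output the correct message with probability tending to 1.
* Whatever the relay does, the probability that a node outputs a wrong message tends to 0. An alarm does not count as a wrong message.

The *capacity region with guaranteed integrity* is the closure of the set of achievable pairs.

A matrix $A$ with rows indexed by $\mathcal U$ is *manipulable* if $\Upsilon A=0$ for some nonzero square matrix $\Upsilon$ with zero column sums, nonnegative diagonal entries and nonpositive off-diagonal entries. This is [1, Definition 1] for the perfect broadcast channel considered there. Call input laws $(P,Q)$ *admissible* if neither of the matrices
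$$A(u|x)=\sum_yQ(y)W(u|x,y),\qquad B(u|y)=\sum_xP(x)W(u|x,y)$$
is manipulable. Let $\mathcal R$ be the closed convex hull of the rate pairs satisfying
$$0<R_1<I(X;U|Y),\qquad 0<R_2<I(Y;U|X),\tag{1}$$
where $(X,Y,U)\sim P(x)Q(y)W(u|x,y)$ for some admissible $(P,Q)$.

> **Theorem 1.** The capacity region with guaranteed integrity contains $\mathcal R$. Moreover, the error probabilities vanish uniformly over all relay strategies, even if the relay is told both messages.

The first sentence is the main theorem of Graves and Wong [1].

### Earlier work

To our knowledge, the only previous argument for this bound is the outline in [1]. It pads the messages with random bits until the relay cannot decode them, and classifies attacks by a minimized conditional mutual information. One class is handled by Pinsker's inequality and a stability estimate imported from [2]. The other requires three doubly exponential concentration bounds on numbers of codewords.

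Earlier, He and Yener [3] obtained integrity for additive channels by means of secret transmission. Later work on non-manipulability treats attack detection in Gaussian and two-relay networks [4, 5], and coding against i.i.d. attacks by two non-colluding relays [6].

### What is new

In our proof, integrity does not depend on what the relay knows about the codewords. Given both codewords and $\mathbf u$, a node's transmitted word has an exact product law, for every codebook. A single inequality, (4) below, therefore replaces the stability estimate and all the codeword counting. The guarantee against a relay that knows both messages is also new.

Several ingredients are known:

* Artificial encoder noise was used for authentication, in other channel models, in [7, 8, 9]. Here the node that generated the noise later uses it as its test.
* Correlated side information can verify a reported sequence up to a minimal sufficient statistic [10]; see also [2, 11].
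* The row condition in Step 1 is the easy direction of [2, Theorem 2]. We reprove it.
* Threshold decoding [12] and the Bhattacharyya bound are classical.

**A point about the model.** We let a node remember what it transmitted. So does the proof in [1, Section IV-A], which absorbs the private padding into the message and thereby gives it to the node's own decoder. However, the definition in [1, Section II] lists only $\mathbf v$ and the node's message as decoder inputs. The appendix settles that narrower reading too: the bound is then false for some channels, and we prove it for every channel for which it is true. The proof of Theorem 1 is entirely contained in Section 2.

## 2. Proof of Theorem 1

### Step 1. Reductions

Time sharing preserves achievability. Run two codes on independent parts of the messages, with independent randomness, and raise an alarm if either code does. For an attack on one block, the relay's view of the other block is just independent randomness, so the error bounds add. It therefore suffices to achieve (1) for one admissible pair $(P,Q)$.

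*Any two distinct rows of $A$ are linearly independent.* Otherwise, since the rows are nonnegative, $\alpha A(u|\cdot)=\alpha'A(v|\cdot)$ for some $u\ne v$ and some $\alpha,\alpha'\ge0$, not both zero. With $e_u$ denoting a unit vector, the matrix
$$\Upsilon=(e_u-e_v)(\alpha e_u-\alpha'e_v)^{\mathsf T}$$
then shows that $A$ is manipulable. The same holds for $B$.

This is the only consequence of admissibility that we use. Both it and (1) survive small changes of $P$ and $Q$, so we may assume that $P$ and $Q$ have full support.

### Step 2. The private noise

Let $S\sim P$ and $T\sim Q$ be independent. Let $X$ equal $S$, except that with probability $\varepsilon>0$ it is redrawn from $P$. Independently, obtain $Y$ from $T$ in the same way, using $Q$. Let $U\sim W(\cdot|X,Y)$. Write $p$ for the joint law and its conditionals. Then
$$p(x,u|s,t)=p(x|s)\,w_{t,u}(x),\qquad w_{t,u}(x)=(1-\varepsilon)W(u|x,t)+\varepsilon A(u|x).$$
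Every $p(x|s)$ is positive and every vector $w_{t,u}$ is nonzero. Hence all the posteriors $p(x|s,t,u)$ are defined.

If $u\neq v$, some $2\times2$ minor of the pair of vectors $w_{t,u},w_{t',v}$ is nonzero at $\varepsilon=1$, by Step 1. This minor is a polynomial in $\varepsilon$, so it is nonzero for all sufficiently small $\varepsilon>0$. The two vectors are then not proportional, and so the posteriors $p(\cdot|s,t,u)$ and $p(\cdot|s,t',v)$ of $X$ differ. By Cauchy–Schwarz and finiteness of the alphabets, there is $\beta\in(0,1)$ such that
$$\sum_x\sqrt{p(x|s,t,u)\,p(x|s,t',v)}\le\beta\qquad\text{for all }s,t,t'\text{ and all }u\ne v.\tag{2}$$
For $u=v$ the sum is at most 1.

As $\varepsilon\to0$, we have $I(T;U|S)\to I(Y;U|X)$. Fix $\varepsilon$ so small that (2) and $R_2<I(T;U|S)$ hold, along with their counterparts with the nodes exchanged. We describe and analyse node 1's decoder; node 2's is symmetric.

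### Step 3. The code

A Hamming ball of radius $\delta n\le n/2$ in $\mathcal U^n$ has at most $2^{n\gamma}$ points, where $\gamma=h(\delta)+\delta\log_2|\mathcal U|$ and $h$ is binary entropy. Choose $\delta>0$, then $\theta$, then $\eta>0$, so that
$$R_2+\gamma<\theta<I(T;U|S),\qquad 2^\eta\beta^\delta<1.\tag{3}$$
Put $H=H(X|S,T,U)$.

Draw public codewords $\mathbf s_m\sim P^n$ for node 1 and $\mathbf t_m\sim Q^n$ for node 2, one per message, all independent. Write $\mathbf s=\mathbf s_{M_1}$ and $\mathbf t=\mathbf t_{M_2}$. The nodes apply the noise of Step 2 independently to each letter of $\mathbf s$ and $\mathbf t$, and transmit the results $\mathbf x$ and $\mathbf y$. On receiving $\mathbf v$, node 1 does two things.

* **Decode.** Let $\hat m$ be the first index $m$ with $p(\mathbf v|\mathbf s,\mathbf t_m)>2^{n\theta}p(\mathbf v|\mathbf s)$. If there is none, output "!".
* **Check.** Output $\hat m$ if $p(\mathbf x|\mathbf s,\mathbf t_{\hat m},\mathbf v)\ge2^{-n(H+\eta)}$. Otherwise output "!".

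Note that $\hat m$ is computed without using $\mathbf x$.

### Step 4. A likely event that does not involve the relay

Let $G$ be the event that all of the following hold:

* (a) $p(\mathbf u|\mathbf s,\mathbf t)>2^{n\theta}p(\mathbf u|\mathbf s)$.
* (b) $2^{-n(H+\eta)}\le p(\mathbf x|\mathbf s,\mathbf t,\mathbf u)\le2^{-n(H-\eta)}$.
* (c) $p(\mathbf u'|\mathbf s,\mathbf t_m)\le2^{n\theta}p(\mathbf u'|\mathbf s)$ for every $m\ne M_2$ and every $\mathbf u'$ with $d(\mathbf u,\mathbf u')\le\delta n$.

Average over the codebooks. The letters of $(\mathbf s,\mathbf t,\mathbf x,\mathbf u)$ are then i.i.d. with law $p$. By the law of large numbers, (a) and (b) hold with probability tending to 1.

For $m\ne M_2$, the word $\mathbf t_m$ is independent of $(\mathbf s,\mathbf u)$, and the mean of $p(\mathbf u'|\mathbf s,\mathbf t_m)$ over $\mathbf t_m$ is $p(\mathbf u'|\mathbf s)$. By Markov's inequality and a union bound over $m$ and $\mathbf u'$, condition (c) fails with probability at most $2^{n(R_2+\gamma-\theta)}\to0$.

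We can therefore fix codebooks for which $G$ and its counterpart for node 2 both have probability tending to 1. If $\mathbf v=\mathbf u$ and $G$ holds, then $\hat m=M_2$ by (a) and (c), and the check succeeds by (b). This proves the first requirement of achievability.

### Step 5. An arbitrary relay

Let $\mathbf v$ be any randomized function of $(M_1,M_2,\mathbf u)$. Condition on $(M_1,M_2,\mathbf u,\mathbf v)$. This fixes $\mathbf s$, $\mathbf t$ and the outcome of the decoding step, while $\mathbf x$ has the product law $p(\cdot|\mathbf s,\mathbf t,\mathbf u)$.

Suppose that $G$ holds and node 1 outputs a wrong message $\hat m$. Write $\hat{\mathbf t}=\mathbf t_{\hat m}$. By (c), $d(\mathbf u,\mathbf v)>\delta n$. By (b) and the check, $\mathbf x$ lies in the set
$$D=\{\mathbf x:\ p(\mathbf x|\mathbf s,\mathbf t,\mathbf u)\le2^{2n\eta}\,p(\mathbf x|\mathbf s,\hat{\mathbf t},\mathbf v)\}.$$
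But when $d(\mathbf u,\mathbf v)>\delta n$, the conditional probability of $D$ is
$$\begin{aligned}\sum_{\mathbf x\in D}p(\mathbf x|\mathbf s,\mathbf t,\mathbf u)
&\le2^{n\eta}\sum_{\mathbf x}\sqrt{p(\mathbf x|\mathbf s,\mathbf t,\mathbf u)\,p(\mathbf x|\mathbf s,\hat{\mathbf t},\mathbf v)}\\
&=2^{n\eta}\prod_{i=1}^n\sum_x\sqrt{p(x|s_i,t_i,u_i)\,p(x|s_i,\hat t_i,v_i)}\ \le\ (2^\eta\beta^\delta)^n,\end{aligned}\tag{4}$$
by (2). So node 1 outputs a wrong message with probability at most $\Pr(G^c)+(2^\eta\beta^\delta)^n$. This bound tends to 0 and does not depend on the relay. The same holds for node 2. ∎

## Appendix. Decoders that forget their own transmission

Call the decoders *forgetful* if they have the form $g_j(\mathbf v,M_j)$. The encoders may still randomize privately, and the relay sees only $\mathbf u$ and the codebooks. Say that $W$ *factors* if $W(u|x,y)=f_1(u,x)f_2(u,y)$ for some nonnegative functions $f_1,f_2$.

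> **Theorem 2.** Suppose the decoders must be forgetful.
>
> 1. If $W$ factors, no pair of positive rates is achievable. There is such a $W$ for which $\mathcal R$ contains positive pairs.
> 2. If $W$ does not factor, the capacity region with guaranteed integrity still contains $\mathcal R$.

### A.1. Channels that factor

Fix a code, and let $e$ be its error probability when $\mathbf v=\mathbf u$. If the codebooks are random, condition on them and average at the end.

The encoders randomize independently, so the law of $\mathbf u$ given the messages has the form
$$K(\mathbf u|m_1,m_2)=F_1(\mathbf u,m_1)F_2(\mathbf u,m_2).$$
Thus $M_1$ and $M_2$ are independent given $\mathbf u$. The relay draws $M_1'$ from the posterior of $M_1$ given $\mathbf u$. Then $(M_1',M_2,\mathbf u)$ has the same law as $(M_1,M_2,\mathbf u)$. Hence
$$\tilde M_1=g_2\big(\mathbf u,g_1(\mathbf u,M_1')\big)$$
equals $M_1$ with probability at least $1-2e$. In this computation the relay replaces any alarm by an arbitrary message.

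The relay now draws a fresh uniform message $M_2^*$ and broadcasts $\mathbf v\sim K(\cdot|\tilde M_1,M_2^*)$. Had it used $M_1$ in place of $\tilde M_1$, node 1 would output $M_2^*$ with probability at least $1-e$. So node 1 outputs a wrong message with probability at least $1-3e-2^{-nR_2}$. No positive pair is achievable.

For an example, take $x,y\in\{-1,1\}$, $u\in\{1,2,3\}$ and
$$W(u|x,y)=\tfrac13(1+a_ux)(1+b_uy),\qquad a=\tfrac16(1,2,-3),\quad b=\tfrac16(5,-4,-1).$$
This is a channel because its entries are positive and $\sum a_u=\sum b_u=\sum a_ub_u=0$. Uniform inputs give $A(u|x)=(1+a_ux)/3$.

Suppose $\Upsilon A=0$, where $\Upsilon$ has zero column sums and nonpositive off-diagonal entries. Then $\Upsilon$ also has zero row sums and $\Upsilon a=0$. Expanding the square gives
$$\sum_{u,v}\Upsilon_{uv}(a_u-a_v)^2=0.$$
The $a_u$ are distinct, so the off-diagonal entries vanish and $\Upsilon=0$. The same argument applies to $B$. Uniform inputs are therefore admissible, and both mutual informations in (1) are positive. This proves part 1. ∎

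In this example $I(X;U|Y)-I(X;U)=I(X;Y|U)=0$. The assertion in [1, Section IV-A] that admissibility implies $I(X;U)<I(X;U|Y)$ is thus false, and the window of rates used there is empty. Theorem 1 nevertheless covers this channel.

### A.2. Channels that do not factor

We need a one-sided variant of the soft-covering argument (compare [13]).

**Lemma.** Let $\mu$ be a law on a finite set, $K(\mathbf u|z)$ a channel from that set to $\mathcal U^n$, and $p$ a positive law on $\mathcal U^n$. Suppose $0\le K_{\mathbf v}(\mathbf u|z)\le K(\mathbf u|z)$ for each $\mathbf v\in\mathcal U^n$, and put
$$\Psi(\mu)=\sum_{\mathbf u}\max_{\mathbf v}\ \mathbb E_{z\sim\mu}K_{\mathbf v}(\mathbf u|z).$$
If $\mu_N$ is the empirical law of $N$ independent samples $z_1,\dots,z_N$ from $\mu$, then
$$\mathbb E\,\Psi(\mu_N)\le2\Psi(\mu)+\Pr_{(z,\mathbf u)\sim\mu K}\left[\frac{K(\mathbf u|z)}{p(\mathbf u)}>\frac N{n^2}\right]+\frac{\ln|\mathcal U|}{n}.\tag{5}$$

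*Proof.* Put $\tau(\mathbf u)=Np(\mathbf u)/n^2$. Replace $K_{\mathbf v}(\mathbf u|z)$ by 0 whenever $K(\mathbf u|z)>\tau(\mathbf u)$. This lowers the left side by at most the middle term and does not increase $\Psi(\mu)$.

For fixed $\mathbf u$, the variables $\xi_{j,\mathbf v}=K_{\mathbf v}(\mathbf u|z_j)/\tau(\mathbf u)$ now lie in $[0,1]$, where $e^\xi\le1+2\xi$. By Jensen's inequality and independence,
$$\mathbb E\max_{\mathbf v}\sum_j\xi_{j,\mathbf v}\le\ln\sum_{\mathbf v}\big(\mathbb E\,e^{\xi_{1,\mathbf v}}\big)^N\le n\ln|\mathcal U|+2N\max_{\mathbf v}\mathbb E\,\xi_{1,\mathbf v}.$$
Multiply by $\tau(\mathbf u)/N$ and sum over $\mathbf u$. ∎

We now prove part 2 of Theorem 2.

**Rates.** Take $P,Q$ of full support as in Step 1, and let $p(x,y,u)=P(x)Q(y)W(u|x,y)$. Put
$$I_1=I(X;U),\quad I_2=I(Y;U),\quad\Delta=I(X;Y|U),\quad J=I(X,Y;U)=I_1+I_2+\Delta.$$
By Step 1, the posteriors of $X$ given different values of $u$ are distinct, and likewise for $Y$. Hence $I_1,I_2>0$. Also $\Delta>0$, since otherwise
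$$W(u|x,y)=\frac{p(u)\,p(x|u)\,p(y|u)}{P(x)Q(y)}$$
would factor. The region (1) is the rectangle $0<R_j<I_j+\Delta$.

We show that positive rates $R_1,R_2$ are achievable whenever there are padding rates $L_1,L_2$ such that, with $\rho_j=R_j+L_j$,
$$0\le L_j<I_j<\rho_j<I_j+\Delta\quad(j=1,2),\qquad\rho_1+\rho_2>J.\tag{6}$$
This suffices. Taking $L_1=L_2=0$ approaches the corner $(I_1+\Delta,I_2+\Delta)$, with deterministic encoders. Taking
$$(R_1,L_1,R_2,L_2)=(3r,\ I_1-r,\ I_2+\Delta-r,\ 0),\qquad r\downarrow0,$$
approaches $(0,I_2+\Delta)$, and the corner $(I_1+\Delta,0)$ is symmetric. Time sharing among these codes and idle channel uses gives the rectangle.

**Code.** For each message, node 1 has a list of $2^{nL_1}$ words drawn from $P^n$ and sends a uniformly chosen entry. Node 2 does the same with $L_2$ and $Q^n$, so it has $2^{n\rho_2}$ words $\mathbf y_k$ in all. All words are drawn independently.

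Since the posteriors are distinct, there is $\beta\in(0,1)$ with $\sum_x\sqrt{p(x|u)p(x|v)}\le\beta$ for all $u\neq v$. As in (3), choose $\delta,\theta,\eta$ with
$$\rho_2+\gamma<\theta<I(Y;U|X),\qquad2^\eta\beta^\delta<1,\qquad L_1<I_1-\eta.$$

Say that $\mathbf x'$ *fits* $\mathbf v$ if $p(\mathbf x'|\mathbf v)>2^{n(I_1-\eta)}P(\mathbf x')$. Node 1 looks for an entry $\mathbf x'$ of the list of $M_1$, and an index $k$, such that
$$\mathbf x'\text{ fits }\mathbf v\quad\text{and}\quad W(\mathbf v|\mathbf x',\mathbf y_k)>2^{n\theta}p(\mathbf v|\mathbf x').$$
It outputs the message belonging to $k$ for the first such pair, or "!" if there is none. This decoder is forgetful.

**Errors.** Exactly as in Step 4, the following hold with probability tending to 1, averaged over the codebooks:

* The sent pair $(\mathbf x,\mathbf y)$ passes both tests at $\mathbf v=\mathbf u$.
* $p(\mathbf x|\mathbf u)\le2^{n(I_1+\eta)}P(\mathbf x)$.
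* No unsent index $k$ passes the second test with $\mathbf x$ at any $\mathbf v$ within distance $\delta n$ of $\mathbf u$.

When they hold, an honest relay causes no alarm, and a broadcast word $\mathbf v$ can cause a wrong output only on the following event.

> $E_{\mathbf v}$: an unsent entry of the list of $M_1$ fits $\mathbf v$, or both $d(\mathbf u,\mathbf v)>\delta n$ and $p(\mathbf x|\mathbf u)\le2^{2n\eta}p(\mathbf x|\mathbf v)$.

For every relay, honest or not, the probability of this event at the chosen $\mathbf v$ is at most
$$\Phi=\sum_{\mathbf u}\max_{\mathbf v}\Pr(\mathbf u\text{ is received and }E_{\mathbf v}\text{ holds}\mid\text{both codebooks}).$$
Define $\Phi_1$ in the same way, conditioning only on node 2's codebook, and $\Phi_0$ with no conditioning. We bound these three quantities in turn.

*No conditioning.* Given $\mathbf u$, the sent word has law $p(\cdot|\mathbf u)$, and each unsent entry has law $P^n$. Markov's inequality and the calculation (4) give
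$$\Phi_0\le2^{n(L_1-I_1+\eta)}+(2^\eta\beta^\delta)^n\to0.$$

*Node 2's codebook.* Apply the lemma with $z=\mathbf y$, $N=2^{n\rho_2}$, $K(\mathbf u|z)=p(\mathbf u|\mathbf y)$ and $K_{\mathbf v}(\mathbf u|z)=\Pr(\mathbf u,E_{\mathbf v}\mid z)$. Then $\Psi(\mu)=\Phi_0$ and $\Psi(\mu_N)=\Phi_1$. Since $\rho_2>I_2$, the middle term of (5) tends to 0 by the law of large numbers. Hence $\mathbb E\Phi_1\to0$.

*Both codebooks.* Fix node 2's codebook. Apply the lemma with $z=(\mathbf x_l)_l$ the list used by node 1, $N=2^{nR_1}$,
$$K(\mathbf u|z)=2^{-n(L_1+\rho_2)}\sum_{l,k}W(\mathbf u|\mathbf x_l,\mathbf y_k),$$
and again $K_{\mathbf v}(\mathbf u|z)=\Pr(\mathbf u,E_{\mathbf v}\mid z)$. Now $\Psi(\mu)=\Phi_1$ and $\Psi(\mu_N)=\Phi$.

Average (5) over node 2's codebook. Given the sent indices, the sent words and $\mathbf u$, all other words are independent with their original laws. So the conditional mean of $K(\mathbf u|z)/p(\mathbf u)$ is at most
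$$2^{-n(L_1+\rho_2)}\frac{W(\mathbf u|\mathbf x,\mathbf y)}{p(\mathbf u)}+2^{-nL_1}\frac{p(\mathbf u|\mathbf x)}{p(\mathbf u)}+2^{-n\rho_2}\frac{p(\mathbf u|\mathbf y)}{p(\mathbf u)}+1.$$
The normalized logarithms of the four terms converge in probability to $J-L_1-\rho_2$, $I_1-L_1$, $I_2-\rho_2$ and $0$. By (6), all four are less than $R_1-c$ for some $c>0$. Markov's inequality then bounds the averaged middle term of (5) by $o(1)+n^22^{-nc}$. Hence $\mathbb E\Phi\to0$.

The same argument applies to node 2. The sum of all the error bounds does not depend on the relay, and its mean over the codebooks tends to 0. Choosing codebooks for which it is at most its mean completes the proof. ∎
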